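\documentclass[11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\FF{\mathbb F}
\newcommand\p{\mathfrak p}
\newcommand\m{\mathfrak m}
\newcommand\OO{\mathcal O}
\newcommand\Qb{\overline Q}
\DeclareMathOperator\pd{pd}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\depth{depth}
\DeclareMathOperator\hgt{ht}

\title[Symmetric Determinantal Representations beyond the multilinear case]{Symmetric Determinantal Representations in characteristic $2$:\\ beyond multilinear polynomials}
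\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $2$, not every polynomial is the determinant of a symmetric matrix of constants and variables. Grenet, Monteil and Thomass\'e determined which multilinear polynomials have such a Symmetric Determinantal Representation (SDR). They asked for a characterization and an algorithm in the general case.

We show that the answer changes between three and four variables. Over a perfect field, a polynomial of any degree in at most three variables has an SDR if, and only if, it satisfies one explicit quadratic identity. In four or more variables, the existence of an SDR is undecidable, over every field of characteristic $2$.

Both results rest on a characterization of the squarefree polynomials having an SDR, valid over perfect fields in any number of variables. We also characterize the polynomials having an SDR up to a square factor, and we disprove the conjecture of Grenet, Monteil and Thomass\'e.
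\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be a field of characteristic $2$ and let $P\in\FF[x_1,\dots,x_m]$. We ask whether $P$ is the determinant of a symmetric matrix, of any size, whose entries are variables or elements of $\FF$. Such a matrix is called a Symmetric Determinantal Representation (SDR) of $P$, and $P$ is \emph{representable} if it has one.

In all other characteristics, every polynomial is representable~\cite{GKKP11}. Grenet, Monteil and Thomass\'e~\cite{GMT13} proved that in characteristic $2$, a representable polynomial is a product of linear polynomials \emph{modulo} each ideal $\langle x_1^2+\ell_1^2,\dots,x_m^2+\ell_m^2\rangle$ with $\ell\in\FF^m$. For multilinear polynomials over a finite field, they proved the converse and obtained a polynomial-time test. For arbitrary polynomials, they conjectured a characterization and asked whether their algorithms could be extended.

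Later work settled two neighboring problems. Van Geemen and Marrani~\cite{GM19} showed that the principal minors of symmetric matrices in characteristic $2$ parametrize a spinor variety. Al Ahmadieh and Vinzant~\cite{AV21}, extending~\cite{KPV15}, described these minors over any unique factorization domain: the Rayleigh differences of the associated multilinear polynomial have to be squares. In another direction, Elsinger, Orzel and Welters~\cite{EOW25} characterized the Schur complements of symmetric linear pencils, and Sinha Babu and Welters~\cite{SW26} reproved their theorem using partial derivatives. These results concern multilinear polynomials or quotients of determinants, and do not tell whether a general polynomial is itself a determinant. They suggest the following condition, whose name refers to pure spinors. We write $\partial_i$ for $\partial/\partial x_i$.

\begin{definition}
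A polynomial $P$ is \emph{pure} if its Rayleigh differences
\[\Delta_{ij}P=\partial_iP\,\partial_jP+P\,\partial_i\partial_jP\qquad(1\le i,j\le m)\]
are all squares in $\FF[x_1,\dots,x_m]$.
\end{definition}

Suppose that $\FF$ is perfect. We prove that $P$ is pure if, and only if, $f^2P$ is representable for some nonzero polynomial $f$ (Theorem~\ref{thm:pure}). The difficulty is to remove the factor $f^2$. For squarefree polynomials, we determine exactly when this is possible (Theorem~\ref{thm:char}). This leads to our two main results.
\begin{itemize}
\item For $m\le3$, a polynomial is representable if, and only if, it is pure, and this amounts to a single quadratic identity (Theorem~\ref{thm:three}). Over a finite field, it can be tested in polynomial time.
\item For $m\ge4$, no algorithm decides whether a polynomial is representable (Theorem~\ref{thm:undec}). This holds over every field of characteristic $2$, perfect or not, and already for pure squarefree polynomials with coefficients in $\FF_2$.
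\end{itemize}

For instance, we shall see that $P=x^3+y^3+z^2+xyw^2$ is not representable, although
\begin{equation}\label{eq:example}
w^2P=\det\begin{pmatrix}y^2+xw^2&xy+zw\\ xy+zw&x^2+yw^2\end{pmatrix}
\end{equation}
is. We also show that $(x+x^2)(y+y^2)+z^2$ is a counterexample to the conjecture of~\cite{GMT13}.

Studying a determinantal representation through its cokernel is classical, see~\cite{Bea00}. Our use of Lagrangian summands and of symmetric squares of resolutions is modeled on the work of Eisenbud, Popescu and Walter~\cite{EPW01}. The undecidability proof is a reduction from Hilbert's tenth problem over $\FF[t]$, shown to be unsolvable by Denef~\cite{Den79}. It encodes equations by invariant submodules, in the spirit of~\cite{Rei13}.

\vspace{1em}
\textbf{Organization.}
Section~\ref{sec:background} collects the algebraic facts we need. Section~\ref{sec:representable} gives two constructions of representable polynomials. Section~\ref{sec:char} contains the characterizations and the two examples above. Section~\ref{sec:undec} proves undecidability, and Section~\ref{sec:conclusion} lists what is left open.

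\section{Algebraic background}\label{sec:background}

Unless stated otherwise, $\FF$ is a perfect field of characteristic $2$. We let $R=\FF[x_1,\dots,x_m]$ and denote by $K$ its field of fractions. We set
\[x_0=1,\qquad n=m+1,\qquad X=\diag(x_0,\dots,x_m),\]
and we denote by $\epsilon_0,\dots,\epsilon_m$ the standard basis of $R^n$.

\subsection{Squares and symmetric matrices}

Every polynomial can be written uniquely as
\begin{equation}\label{eq:expansion}
P=\sum_{I\subseteq\{1,\dots,m\}}P_I^2\prod_{i\in I}x_i
\end{equation}
with $P_I\in R$, and the same holds in $K$. Hence an element of $R$ or $K$ is a square if, and only if, all its partial derivatives vanish. Note also that $\partial_i^2=0$.

A matrix is \emph{alternating} if it is symmetric with zero diagonal. A symmetric matrix over $R$ is \emph{admissible} if each diagonal entry has the form $\sum_{i=0}^mx_if_i^2$ with $f_i\in R$. These are the generalized SDRs of~\cite{GMT13}, and we use the following result throughout.

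\begin{theorem}[{\cite[Theorem~3.5]{GMT13}}]
A polynomial is representable if, and only if, it is the determinant of an admissible matrix.
\end{theorem}

In particular, the product of a representable polynomial by a square is representable. An $N\times N$ matrix $M$ is admissible if, and only if, $M=A+VXV^T$ for some matrices $A$ and $V$ over $R$, with $A$ alternating and $V$ of size $N\times n$. In this case $U^TMU$ is admissible for every matrix $U$ over $R$, and
\begin{equation}\label{eq:quad}
y^TMy=\sum_{i=0}^mx_i(V^Ty)_i^2\qquad\text{for all }y\in K^N.
\end{equation}

\subsection{Modules}\label{sec:modules}

Modules are finitely generated, and $\pd$ denotes the projective dimension. A property holds \emph{at} a prime ideal $\p$ if it holds after localization at $\p$. Projective modules over a polynomial ring over a field are free, by the Quillen--Suslin theorem~\cite{Lam06}. We use the Auslander--Buchsbaum formula $\pd E_\p+\depth E_\p=\hgt\p$ for $E_\p\ne0$, and the following standard facts about $R$ and its localizations~\cite{BH98}.
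\begin{itemize}
\item[(M1)] If $\pd E\le d$, an element of $E$ that vanishes at all primes of height at most $d$ is zero.
\item[(M2)] A complex of free modules $0\to F_2\to F_1\to F_0$ that is exact at all primes of height at most $1$ is exact (acyclicity lemma).
\item[(M3)] A module $E$ is reflexive if, and only if, $\depth E_\p\ge\min(2,\hgt\p)$ for all $\p$. It is then free at all primes of height at most $2$.
\end{itemize}

A \emph{lattice} is a module $E$ with $R^n\subseteq E\subseteq K^n$. Its \emph{reflexive hull} $\overline E=\bigcap_{\hgt\p=1}E_\p$ is the only reflexive lattice equal to $E$ at all primes of height $1$. If $\hgt\p=2$, then $\overline E_\p$ is free, so $\Ext^1(E_\p,R_\p)\cong\Ext^2(\overline E_\p/E_\p,R_\p)$. Local duality gives the following.
\begin{itemize}
\item[(M4)] If $\hgt\p=2$, then $\Ext^1(E_\p,R_\p)$ and $\overline E_\p/E_\p$ have the same finite length.
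\end{itemize}

Let $M$ be a symmetric $N\times N$ matrix over $R$ with $\det M\neq0$, and let $V$ be an $N\times n$ matrix over $R$. They define the lattice
\[E(M,V)=R^n+V^TM^{-1}R^N.\]
The map $(y,\xi)\mapsto V^TM^{-1}y+\xi$ induces two surjections
\[\coker\begin{pmatrix}M\\V^T\end{pmatrix}\to E(M,V)\qquad\text{and}\qquad\coker M\to E(M,V)/R^n.\]
Both kernels are isomorphic to the torsion submodule of the first cokernel. If they are zero, we say that $(M,V)$ \emph{presents} $E=E(M,V)$. Then $\pd E\le1$ and $\Ext^1(E,R)\cong\coker\begin{pmatrix}M&V\end{pmatrix}$.

\section{Some representable polynomials}\label{sec:representable}

Our first construction symmetrizes certain determinants. It uses the following known theorem: if $\mathbf G$ is a simply connected simple Chevalley group of rank at least $2$, then $\mathbf G(R)$ is generated by elementary root unipotents. This goes back to Suslin and Abe~\cite{Abe83}. See~\cite{Sta14,Sta20} for the reduction to the classical case of $\mathbf G(\FF)$, over an arbitrary field.

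\begin{proposition}\label{prop:sym}
Let $S$, $C$ and $D$ be $N\times N$ matrices over $R$. Suppose that $S$ is admissible, $C^TD$ is alternating, and $\binom CD$ has a left inverse. Then $\det(SC+D)$ is representable.
\end{proposition}

\begin{proof}
Choose $C'$ and $D'$ with $D'^TC+C'^TD=I$, and let $U=C'^TD'$. A direct computation shows that
\[g=\begin{pmatrix}C&C'+CU\\D&D'+DU\end{pmatrix}\]
preserves the quadratic form $(u,v)\mapsto u^Tv$ on $R^N\oplus R^N$. We may replace $(S,C,D)$ by $(S\oplus1,C\oplus1,D\oplus0)$ or by $(S\oplus1,C\oplus0,D\oplus1)$ without changing $\det(SC+D)$. This extends $g$ by the identity or by the exchange of two coordinates, and the exchange modifies the Dickson invariant. We can thus assume that $N\ge4$ and $g\in\mathrm{SO}_{2N}(R)$.

The obstruction to lifting $g$ to $\mathrm{Spin}_{2N}(R)$ is its spinor norm in $H^1_{\mathrm{fppf}}(R,\mu_2)$, see~\cite[Chapter~IV]{Knu91}. This group is trivial, since the units of $R$ are squares and $\operatorname{Pic}R=0$. Hence $g$ is a product of root unipotents. Those attached to the roots $\pm(e_i+e_j)$ have the form
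$\left(\begin{smallmatrix}I&A\\0&I\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}I&0\\A&I\end{smallmatrix}\right)$
with $A$ alternating, and the others are commutators of these. If we let $\Gamma(A)=\left(\begin{smallmatrix}A&I\\I&0\end{smallmatrix}\right)$, these two matrices are $\Gamma(A)\Gamma(0)$ and $\Gamma(0)\Gamma(A)$. Therefore $g=\Gamma(A_1)\dotsm\Gamma(A_k)$ for some alternating matrices $A_i$.

Let $A_0=S$, and let $T_i$ be the upper left block of $\Gamma(A_i)\dotsm\Gamma(A_k)$. Then $T_0=SC+D$ and $T_i=A_iT_{i+1}+T_{i+2}$, where $T_{k+1}=I$ and $T_{k+2}=0$. Consider the admissible matrix
\[M=\begin{pmatrix}A_0&I&&\\ I&A_1&\ddots&\\ &\ddots&\ddots&I\\ &&I&A_k\end{pmatrix}.\]
Its product with the block column $(T_1,\dots,T_k,I)$ is the block column $(T_0,0,\dots,0)$. We can therefore substitute the latter for the last block column of $M$ without changing the determinant. Deleting the first block row and the last block column leaves a block unitriangular matrix. Thus $\det M=\det T_0$.
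\end{proof}

The second construction is elementary.

\begin{lemma}\label{lem:scale}
Let $\Phi$ and $S$ be $2N\times2N$ matrices over $R$, with $\Phi$ alternating and $S$ admissible, and let $b\in R$. If the bilinear form $\Phi$ vanishes on a direct summand of rank $N$ of $R^{2N}$, then $\det(\Phi+bS)$ is representable.
\end{lemma}

\begin{proof}
After a change of basis of determinant $1$, the upper left $N\times N$ block of $\Phi$ is zero, and $S$ is still admissible. In $\Phi+bS$, extract the factor $b$ from the first $N$ columns after multiplying the last $N$ rows by $b$. This gives the polynomial identity
\[\det(\Phi+bS)=\det\begin{pmatrix}S_{11}&\Phi_{12}+bS_{12}\\ \Phi_{21}+bS_{21}&b\,\Phi_{22}+b^2S_{22}\end{pmatrix},\]
and the last matrix is admissible.
\end{proof}

\section{Characterizations}\label{sec:char}

Section~\ref{sec:pure} deals with purity and attaches a lattice to each nonzero pure polynomial. Section~\ref{sec:squarefree} characterizes the representable squarefree polynomials in terms of this lattice. We apply the result to three variables in Section~\ref{sec:three}, and we give examples in Section~\ref{sec:examples}.

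\subsection{A necessary condition}\label{sec:pure}

\begin{theorem}\label{thm:pure}
A polynomial $P\in R$ is pure if, and only if, $f^2P$ is representable for some nonzero $f\in R$.
\end{theorem}

The proof rests on the fact that the matrix $V^TM^{-1}V$ can be recovered from $\det M$. Derivatives are used here much as in~\cite{SW26}.

\begin{lemma}\label{lem:G}
A nonzero polynomial $P$ is pure if, and only if, there is a symmetric matrix $G=(G_{ij})_{0\le i,j\le m}$ over $K$ such that
\begin{gather}
G_{ii}=\partial_iP/P\quad(1\le i\le m),\qquad G_{00}=\sum_{i=1}^mx_iG_{ii},\label{eq:G1}\\
G_{ii}=\sum_{j=0}^mx_jG_{ij}^2\quad(0\le i\le m).\label{eq:G2}
\end{gather}
This matrix is unique, it is the same for $P$ and $f^2P$, and $PG$ has entries in $R$. If $P=\det M$ where $M=A+VXV^T$ is admissible of even size, then $G=V^TM^{-1}V$.
\end{lemma}

\begin{proof}
By the uniqueness in~\eqref{eq:expansion}, equations~\eqref{eq:G2} determine $G$ from its diagonal, which is the same for $P$ and $f^2P$. If $G$ exists, differentiating~\eqref{eq:G2} gives the first of the following identities, and~\eqref{eq:G2} then gives the second:
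\begin{equation}\label{eq:entries}
(PG_{ij})^2=\Delta_{ij}P,\qquad(PG_{i0})^2=P\,\partial_iP+\sum_{j=1}^mx_j\Delta_{ij}P\qquad(i,j\ge1).
\end{equation}
Hence $PG$ has entries in $R$ and $P$ is pure.

Conversely, let $P$ be pure and $g_i=\partial_iP/P$. Each $\partial_jg_i=\Delta_{ij}P/P^2$ is a square. Thus $g_i+\sum_{j\ge1}x_j\partial_jg_i$ has zero derivatives and is a square too. We can therefore define $G_{ij}$ and $G_{i0}=G_{0i}$ by~\eqref{eq:entries}, and $G_{00}$ by~\eqref{eq:G1}. Then $G_{ii}=g_i$, and~\eqref{eq:G2} holds for $i\ge1$. It also holds for $i=0$, since by symmetry
\[\sum_{j\ge1}x_jG_{0j}^2=\sum_{j\ge1}x_jg_j+\sum_{i,j\ge1}x_ix_jG_{ij}^2=G_{00}+G_{00}^2.\]

Finally, let $P=\det M$ and $G=V^TM^{-1}V$, and let $v_0,\dots,v_m$ be the columns of $V$. Equation~\eqref{eq:quad} with $y=M^{-1}v_i$ gives~\eqref{eq:G2}. The trace of a product of two symmetric matrices only depends on their diagonals. Hence for $i\ge1$,
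\begin{equation}\label{eq:jacobi}
\partial_iP/P=\tr(M^{-1}\partial_iM)=\tr(M^{-1}v_iv_i^T)=G_{ii}.
\end{equation}
If the size of $M$ is even, we also get $0=\tr(M^{-1}M)=\tr(M^{-1}VXV^T)=\sum_{i\ge0}x_iG_{ii}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
We can assume that $P\ne0$. Adding a diagonal block $(1)$ if needed makes the size of an admissible matrix even. Thus representable polynomials are pure by Lemma~\ref{lem:G}. Since $\Delta_{ij}(f^2P)=f^4\Delta_{ij}P$, one implication follows.

Suppose that $P$ is pure, and let $I$ index a basis of the columns of $G$. As $G$ is symmetric, its principal submatrix $G_{II}$ is invertible and $G=G_{I*}^TG_{II}^{-1}G_{I*}$, where $G_{I*}$ consists of the rows indexed by $I$. Let $M=P^2G_{II}$ and $V=PG_{I*}$. By~\eqref{eq:G2}, $M+VXV^T$ is alternating, so $M$ is admissible. Moreover $V^TM^{-1}V=G$. The computation~\eqref{eq:jacobi} does not depend on the parity of the size, and shows that $\det M$ and $P$ have the same logarithmic derivatives. Therefore $P\det M=f^2$ for some $f\neq0$, and $f^2P=P^2\det M$ is representable.
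\end{proof}

For a nonzero pure polynomial $P$, we define the lattice
\[Q=R^n+GR^n.\]

\begin{lemma}\label{lem:Q}
For an irreducible $f\in R$, the length of $Q/R^n$ at $\langle f\rangle$ is $1$ if the multiplicity of $f$ in $P$ is odd, and $0$ otherwise. If $P$ is squarefree, $Q$ is free at every prime that does not contain $\langle P,\partial_1P,\dots,\partial_mP\rangle$.
\end{lemma}

\begin{proof}
Since square factors do not affect $G$, we can assume that $P$ is squarefree. Let $H=PG$. By~\eqref{eq:G1} and~\eqref{eq:entries}, $H_{ij}^2\equiv H_{ii}H_{jj}\pmod P$ for all $i,j\ge0$. Thus $P$ divides the squares of the $2\times2$ minors of $H$, hence the minors themselves.

Let $\p$ be a prime. If $P\notin\p$, then $Q_\p=R_\p^n$. If $H_{ii}=\partial_iP\notin\p$, then over $R_\p$ each column of $H$ is congruent \emph{modulo} $P$ to a multiple of $H\epsilon_i$. Hence $G\epsilon_i$ and the $\epsilon_j$ for $j\ne i$ form a basis of $Q_\p$, and $Q_\p/R_\p^n\cong R_\p/\langle P\rangle$. This applies to $\p=\langle f\rangle$ when $f$ divides $P$. Indeed $f$ is not a square, so some $\partial_if$ is nonzero, and then $f$ does not divide $\partial_iP$.
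\end{proof}

\subsection{Squarefree polynomials}\label{sec:squarefree}

Let $P$ be nonzero and pure. For a module $E$ with $Q\subseteq E\subseteq\Qb$, let
\[q_E=\sum_{i=0}^m(\epsilon_i+x_iG\epsilon_i)\cdot G\epsilon_i\ \in\ \Sym^2E.\]
By~\eqref{eq:G2}, the image of $q_E$ in $\Sym^2K^n$ is $\sum_j\bigl(G_{jj}+\sum_ix_iG_{ij}^2\bigr)\epsilon_j^2=0$. Therefore $q_E$ vanishes at every prime at which $E$ is free.

\begin{definition}
Let $\p$ be a prime of height $2$. An $R_\p$-module $E$ with $Q_\p\subseteq E\subseteq\Qb_\p$ is \emph{balanced} if $q_E=0$ and the modules $E/Q_\p$ and $\Qb_\p/E$ have the same length. A lattice between $Q$ and $\Qb$ is \emph{balanced} if it is so at every prime of height $2$.
\end{definition}

The condition at $\p$ is automatic if $Q_\p=\Qb_\p$, so it only concerns finitely many primes.

\begin{theorem}\label{thm:char}
A squarefree polynomial $P\in R$ is representable if, and only if, it is pure and there is a balanced lattice $E$ with $\pd E\le1$.
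\end{theorem}

To obtain an SDR, we build the matrices $C$ and $D$ of Proposition~\ref{prop:sym} from a resolution of $E$. We also need this construction locally. So let $\OO$ be $R$ or one of its localizations, and write again $Q$ and $\Qb$ for the corresponding $\OO$-modules. Suppose that $Q\subseteq E\subseteq\Qb$, $\pd E\le1$ and $q_E=0$. Write
\[E=\OO^N/\langle r_1,\dots,r_k\rangle\]
with $r_1,\dots,r_k$ linearly independent, so that $N=n+k$. Let $c_i,d_i\in\OO^N$ be lifts of $\epsilon_i$ and $G\epsilon_i$. Since $q_E=0$, there are $r'_1,\dots,r'_k\in\OO^N$ such that
\begin{equation}\label{eq:relation}
\sum_{i=0}^m(c_i+x_id_i)\cdot d_i+\sum_{j=1}^kr_j\cdot r'_j=0\qquad\text{in }\Sym^2\OO^N.
\end{equation}
Let $C$ be the matrix whose rows are the $d_i$ followed by the $r'_j$. Let $D$ be the matrix whose rows are the $c_i+x_id_i$ followed by the $r_j$. Then~\eqref{eq:relation} means that $C^TD$ is alternating. Finally, let $Z$ be the quotient of $\OO^N$ by all the vectors $c_i$, $d_i$, $r_j$ and $r_j'$. The matrix $\binom CD$ has a left inverse if, and only if, $Z=0$.

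\begin{lemma}\label{lem:Z}
We have $\pd Z\le2$, and $Z$ vanishes at all primes of height at most $1$. It vanishes at a prime $\p$ of height $2$ if, and only if, $E_\p$ is balanced.
\end{lemma}

\begin{proof}
The module $Z$ is a quotient of $E/Q$, so it vanishes at all primes of height at most $1$. It is also the cokernel of the last map of the complex
\[0\longrightarrow\OO^N\xrightarrow{\ \binom CD\ }\OO^{2N}\xrightarrow{\ (D^T\ \ C^T)\ }\OO^N.\]
At a prime where $Z$ vanishes, the last map is onto and the first one is a split injection, so the complex is exact by comparing ranks. By (M2) it is exact, and $\pd Z\le2$.

By exactness, the linear relations among the rows of $D$ and $C$ are those with coefficients $(Cy,Dy)$ for $y\in\OO^N$. In such a relation, the coefficient of $r'_j$ is $r_j^Ty$. Hence the submodule of $E/Q$ generated by the $r'_j$ is isomorphic to the cokernel of $y\mapsto(r_j^Ty)_j$, which is $\Ext^1(E,\OO)$. We obtain an exact sequence
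\[0\longrightarrow\Ext^1(E,\OO)\longrightarrow E/Q\longrightarrow Z\longrightarrow0,\]
and the last assertion follows from (M4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Suppose that $P=\det M$, where $M=A+VXV^T$ is admissible of even size $N$. Then $P$ is pure and $G=V^TM^{-1}V$, so $E=E(M,V)$ contains $Q$. By Lemma~\ref{lem:Q}, $\coker M$ and $Q/R^n$ have the same length at each prime of height $1$. The surjection $\coker M\to E/R^n$ is thus injective at these primes, hence injective by (M1). So $(M,V)$ presents $E$. It follows that $\pd E\le1$ and
\[E/Q\cong\coker\begin{pmatrix}M&V\end{pmatrix}\cong\Ext^1(E,R).\]
This module vanishes at primes of height $1$, so $E\subseteq\Qb$. By (M4), the condition on lengths holds. It remains to compute $q_E$. Let $y_1,\dots,y_N\in E$ be the columns of $V^TM^{-1}$, and view $y=(y_j)$ and $\epsilon=(\epsilon_i)$ as columns with entries in $\Sym E$. Then $My=V\epsilon$ and $G\epsilon_i=(V^Ty)_i$. Therefore
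\[q_E=y^TV\epsilon+y^TVXV^Ty=y^T(M+VXV^T)y=y^TAy=0.\]

Conversely, let $E$ be balanced, with a resolution $0\to R^k\to R^N\to E\to0$. The module $\Sym^2E$ is the cokernel of the last map of the Koszul complex
\[0\longrightarrow\textstyle\bigwedge^2R^k\longrightarrow R^k\otimes R^N\longrightarrow\Sym^2R^N.\]
This complex is exact wherever $E$ is free, hence exact by (M2). Thus $\pd\Sym^2E\le2$. Since $q_E$ vanishes at all primes of height at most $2$, (M1) gives $q_E=0$.

We can now construct $C$, $D$ and $Z$ over $R$. By Lemma~\ref{lem:Z} and (M1), $Z=0$. Let $S=X\oplus0$. By Proposition~\ref{prop:sym}, $\det(SC+D)$ is representable. The rows of $SC+D$ are the $c_i$ and the $r_j$, and the quotient of $R^N$ by these vectors is $E/R^n$. Hence the multiplicity of an irreducible $f$ in $\det(SC+D)$ is the length of $E/R^n$ at $\langle f\rangle$. By Lemma~\ref{lem:Q}, this is the multiplicity of $f$ in $P$. So $P$ is a constant multiple of $\det(SC+D)$, and is representable.
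\end{proof}

When the hypersurface $P=0$ is normal, there is only one lattice to consider.

\begin{corollary}\label{cor:normal}
Suppose that no prime of height at most $2$ contains the ideal $\langle P,\partial_1P,\dots,\partial_mP\rangle$. Then $P$ is representable if, and only if, it is pure and $\pd\Qb\le1$. If this ideal equals $R$, then $P$ is representable if, and only if, it is pure.
\end{corollary}

\begin{proof}
The hypothesis implies that $P$ is squarefree. Let $P$ be pure. By Lemma~\ref{lem:Q}, $Q$ is free at all primes of height at most $2$, so $\Qb$ is balanced. A lattice $E$ between $Q$ and $\Qb$ with $\pd E\le1$ is reflexive by (M3), hence equal to $\Qb$. In the second case, $Q=\Qb$ is projective.
\end{proof}

\subsection{Polynomials in three variables}\label{sec:three}

We use the notation of~\eqref{eq:expansion}.

\begin{theorem}\label{thm:three}
A polynomial $P\in\FF[x_1,x_2,x_3]$ is representable if, and only if,
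\begin{equation}\label{eq:wick}
P_\emptyset P_{123}+P_1P_{23}+P_2P_{13}+P_3P_{12}=0.
\end{equation}
\end{theorem}

Over a finite field, \eqref{eq:wick} can be tested in time polynomial in the size of the list of monomials of $P$. It always holds when $P$ involves only two variables. The representability of bivariate polynomials is mentioned without proof in~\cite[Section~7]{GMT13}, in a discussion of the multilinear case.

The proof relies on the absence of any local obstruction in height $2$, whatever the number of variables.

\begin{lemma}\label{lem:exists}
Let $P$ be nonzero and pure, and let $\p$ be a prime of height $2$. Then there exists a balanced $R_\p$-module.
\end{lemma}

\begin{proof}
Let $\OO=R_\p$. Consider the modules $E$ between $Q_\p$ and $\Qb_\p$ such that $q_E=0$. The free module $\Qb_\p$ is one of them. Since $\Qb_\p/Q_\p$ has finite length, we can choose a minimal one $E$. It is torsion-free over a regular local ring of dimension $2$, so $\pd E\le1$. By Lemma~\ref{lem:Z}, it suffices to show that $Z=0$.

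Otherwise, some maximal submodule $F$ of $\OO^N$ contains all the vectors $c_i$, $d_i$, $r_j$ and $r'_j$. In a suitable basis, $F=\OO^{N-1}\oplus\p\OO$. As $\p\OO$ is generated by a regular sequence, $\Sym^2(\p\OO)\cong\p^2\OO$. Thus $\Sym^2F\to\Sym^2\OO^N$ is injective, and~\eqref{eq:relation} holds in $\Sym^2F$. Then $E'=F/\langle r_1,\dots,r_k\rangle$ satisfies $Q_\p\subseteq E'\subsetneq E$ and $q_{E'}=0$. This contradicts the minimality of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We first check that~\eqref{eq:wick} expresses purity. We have $\Delta_{ii}P=(\partial_iP)^2$ and
\[\Delta_{12}P=(P_\emptyset^2+x_3P_3^2)(P_{12}^2+x_3P_{123}^2)+(P_1^2+x_3P_{13}^2)(P_2^2+x_3P_{23}^2).\]
This is a square plus $x_3$ times the square of the left-hand side of~\eqref{eq:wick}. The other pairs of indices are symmetric. By Theorem~\ref{thm:pure}, it remains to show that a pure polynomial $P$ is representable. We can assume that $P$ is nonzero and squarefree.

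For each of the finitely many primes $\p$ of height $2$ with $Q_\p\ne\Qb_\p$, choose a balanced module $E(\p)$ by Lemma~\ref{lem:exists}. Let $E$ be the kernel of
\[\Qb\longrightarrow\bigoplus_\p\Qb_\p/E(\p).\]
The summand of index $\p$ is killed by a power of $\p$. Hence $E_\p=E(\p)$ for these primes, and $E$ is balanced. Moreover, all the associated primes of $\Qb/E$ have height $2$. At a prime of height $3$, the module $\Qb/E$ has thus depth at least $1$, while $\Qb$ has depth at least $2$. So $E$ has depth at least $2$ there. At primes of height $1$ or $2$, it has positive depth since it is torsion-free. Therefore $\pd E\le1$, and Theorem~\ref{thm:char} applies.
\end{proof}

\subsection{Two examples}\label{sec:examples}

Purity is no longer sufficient in four variables.

\begin{proposition}\label{prop:four}
The polynomial $P=x^3+y^3+z^2+xyw^2$ is pure but not representable.
\end{proposition}

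\begin{proof}
The matrix in~\eqref{eq:example} is admissible, so $P$ is pure. It is irreducible, since $x^3+y^3+xyw^2$ is not a square. With $(x_1,\dots,x_4)=(x,y,z,w)$, formulas~\eqref{eq:G1} and~\eqref{eq:entries} give $G=G'\oplus0$, where
\[G'=\frac1P\begin{pmatrix}x^3+y^3&xz+y^2w&yz+x^2w\\ xz+y^2w&x^2+yw^2&xy+zw\\ yz+x^2w&xy+zw&y^2+xw^2\end{pmatrix}.\]
Thus $Q=Q'\oplus R^2$ with $Q'=R^3+G'R^3$. For
\[T=\begin{pmatrix}w&y&x\\ y&xw&z\\ x&z&yw\\ z&x^2&y^2\end{pmatrix},\qquad\text{we find}\qquad TG'=\begin{pmatrix}0&0&0\\ y&w&0\\ x&0&w\\ 0&x&y\end{pmatrix}.\]
The six columns of $T$ and $TG'$ generate the same module as the six Koszul syzygies of the sequence $(z,x,y,w)$. This module has rank $3$, so $T$ maps $Q'$ isomorphically onto it. By the Koszul resolution, it is reflexive of projective dimension $2$. Hence $Q=\Qb$ and $\pd Q=2$, and Theorem~\ref{thm:char} shows that $P$ is not representable.
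\end{proof}

We turn to the conjecture of~\cite[Section~7]{GMT13}. Let $P^\flat\in\FF[\xi][x]$ be the polynomial, multilinear in $x$, obtained from $P$ by replacing each factor $x_i^2$ by a new variable $\xi_i$. The conjecture states that $P$ is representable if, and only if, for some (equivalently any) $\ell\in\FF^m$, $P^\flat$ is congruent \emph{modulo} $\langle x_i^2+\ell_i^2:1\le i\le m\rangle$ to a product of polynomials of degree at most $1$ in $x$ with coefficients in $\FF[\xi]$.

\begin{proposition}\label{prop:conj}
The polynomial $P=(x_1+x_1^2)(x_2+x_2^2)+x_3^2$ is representable, but $P^\flat$ has no such factorization, for any $\ell\in\FF^3$.
\end{proposition}

\begin{proof}
The polynomial $P$ is the determinant of an admissible $2\times2$ matrix. Suppose that $P^\flat=(x_1+\xi_1)(x_2+\xi_2)+\xi_3$ has a factorization. Let $u=x_1+\ell_1$ and $v=x_2+\ell_2$, and substitute $(\ell_1,\ell_2,t^2,\ell_3)$ for $(\xi_1,\xi_2,\xi_3,x_3)$. We get
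\[t^2+uv\equiv\prod_k(a_k+b_ku+c_kv)\pmod{\langle u^2,v^2\rangle}\]
with $a_k,b_k,c_k\in\FF[t]$. Then $\prod_ka_k=t^2$. With $\beta_k=b_k/a_k$ and $\gamma_k=c_k/a_k$, the other coefficients give
\[\sum_k\beta_k=\sum_k\gamma_k=0,\qquad t^{-2}=\sum_{j\ne k}\beta_j\gamma_k=\sum_k\beta_k\gamma_k.\]
If only one $a_k$ is nonconstant, the first equalities show that all the $\beta_k$ and $\gamma_k$ are polynomials. Otherwise, say $a_1$ and $a_2$ have degree $1$. Then $\beta_1$ and $\beta_2$ have at most simple poles at $0$, with equal residues, and so do $\gamma_1$ and $\gamma_2$. In both cases $\sum_k\beta_k\gamma_k$ has no double pole, a contradiction.
\end{proof}

The same proof works if $x_i^2$ is replaced by $\xi_i^2$, as in~\cite[Section~4.4]{GMT13}, since $\ell_1$, $\ell_2$ and $t^2$ are squares.

\section{Undecidability}\label{sec:undec}

In four variables, it matters which balanced lattice is chosen in Theorem~\ref{thm:char}. We show that finding a good one is as hard as solving Diophantine equations.

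\begin{theorem}\label{thm:undec}
Let $\FF$ be any field of characteristic $2$ and let $m\ge4$. No algorithm decides whether a given polynomial of $\FF_2[x_1,\dots,x_m]$ is representable over $\FF$. This remains true if the polynomial is known to be pure and squarefree.
\end{theorem}

We use the following theorem of Denef~\cite{Den79}: if $\FF$ is an integral domain of positive characteristic, no algorithm decides whether a finite system of polynomial equations with coefficients in $\mathbb Z[t]$ has a solution in $\FF[t]$.

The reduction has two steps, and $\FF$ is perfect in both. Let $B=\FF[s,t]$, and equip $\Lambda=B^{2N}$ with the symplectic form
\[\langle u,v\rangle=u^TJv,\qquad J=\begin{pmatrix}0&I\\I&0\end{pmatrix}.\]
A \emph{Lagrangian} is a direct summand $L$ of rank $N$ of $\Lambda$ such that $\langle L,L\rangle=0$. The form then identifies $\Lambda/L$ with the dual of $L$.

\begin{definition}
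An endomorphism $\theta$ of $\Lambda$ is \emph{regular} if $J\theta$ is alternating and $\theta|_{s=1}=D\oplus D$, where $D$ is a diagonal matrix over $\FF[t]$ with pairwise distinct diagonal entries.
\end{definition}

Section~\ref{sec:step1} reduces the solvability of a system to the existence of a Lagrangian stable under a regular endomorphism. Section~\ref{sec:step2} reduces this question to representability.

\subsection{From equations to Lagrangians}\label{sec:step1}

\begin{proposition}\label{prop:step1}
Given a finite system of polynomial equations with coefficients in $\FF_2[t]$, one can compute an integer $N$ and a regular endomorphism $\theta$ of $B^{2N}$, with entries in $\FF_2[s,t]$, such that the system has a solution in $\FF[t]$ if, and only if, some Lagrangian is stable under $\theta$.
\end{proposition}

We first describe the construction. The two implications are Lemmas~\ref{lem:complete} and~\ref{lem:sound}. Let $u_1,\dots,u_r$ be the unknowns, and let $u_0=1$. After adding unknowns, we can assume that each equation has the form
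\[u_iu_j=\varphi(u_0,\dots,u_r),\]
where $0\le i,j\le r$ and $\varphi$ is a linear form with coefficients in $\FF_2[t]$.

Let $W$ be the free $B$-module of rank $d=2r+4$ with coordinates
\[\alpha,\beta,z_1,\dots,z_r,\qquad\alpha',\beta',z'_1,\dots,z'_r.\]
We define two more linear forms on $W$ by $z_0=s\alpha+t\beta$ and $z'_0=s\alpha'+t\beta'$. The \emph{tests} are the following linear maps $W\to B^2$:
\begin{itemize}
\item[(a)] $(z_0,z_i)$, $(z'_0,z'_i)$ and $(z_0+z'_0,\ z_i+z'_i)$, for $1\le i\le r$;
\item[(b)] $(z_0+z'_i,\ z_j+\varphi(z'_0,\dots,z'_r))$, for each equation $u_iu_j=\varphi(u)$;
\item[(c)] $(z_0,sz_i)$, for $1\le i\le r$.
\end{itemize}
Tests (a) and (b) will produce a solution in $\FF(t)$, and tests (c) will exclude poles. Let $\pi_1,\dots,\pi_h$ be a list in which each test is repeated $4d+2$ times. Let $\Lambda_0=(B^2)^h$ be the orthogonal sum of $h$ planes, each equipped with the form $\det$. Let $\pi=(\pi_1,\dots,\pi_h):W\to\Lambda_0$, and let $\pi^*:\Lambda_0\to W^*$ be its adjoint, so that $(\pi^*\lambda)(w)=\langle\lambda,\pi w\rangle$. Since the number of repetitions is even, $\pi^*\pi=0$.

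Let $\Lambda=\Lambda_0\oplus W\oplus W^*$, with the form
\[\langle(\lambda,w,\omega),(\lambda',w',\omega')\rangle=\langle\lambda,\lambda'\rangle+\omega(w')+\omega'(w).\]
It is the orthogonal sum of $N=h+d$ coordinate planes, and we identify it with $B^{2N}$ accordingly. Let $\Pi_1,\dots,\Pi_N$ be the projections onto these planes, starting with those of $\Lambda_0$. With $\gamma=(1+s)/s^2$, define
\[g(\lambda,w,\omega)=(\lambda+\gamma\pi w,\ w,\ \omega+\gamma\pi^*\lambda).\]
As $\pi^*\pi=0$, this is an isometry of $\Lambda[1/s]$, and $g^2$ is the identity. The maps $\Theta_j=s^4g\Pi_jg$ are endomorphisms of $\Lambda$. For $j\le h$, they satisfy
\begin{equation}\label{eq:pj}
\langle v,\Theta_jv'\rangle=\det(p_jv,p_jv'),\qquad\text{where}\quad p_j(\lambda,w,\omega)=s^2\lambda_j+(1+s)\pi_jw.
\end{equation}
We let $\theta_0=\sum_{j=1}^Nt^j\Theta_j$.

We also have to prevent the tests from vanishing on the Lagrangian. Let $f_\alpha,f_\beta,f_{\alpha'},f_{\beta'}$ be the basis vectors of $W$ for the corresponding coordinates, and let
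\[e=tf_\alpha+sf_\beta,\qquad e'=tf_{\alpha'}+sf_{\beta'}.\]
These two vectors lie in the kernel of $\pi$, so they are fixed by $g$. Let $k=4N$, and let $\theta_1,\dots,\theta_k$ be the maps
\[v\mapsto\langle e,v\rangle f+\langle f,v\rangle e\qquad\text{and}\qquad v\mapsto\langle e',v\rangle f+\langle f,v\rangle e',\]
where $f$ ranges over the standard basis of $\Lambda$. Finally, let
\begin{equation}\label{eq:theta}
\theta=t^{2k}\theta_0+(1+s)\sum_{i=1}^kt^{2(k-i)}s^{ki}\theta_i.
\end{equation}
We have $\langle v,\theta v\rangle=0$ for all $v$. At $s=1$, the map $g$ is the identity and $\theta=\sum_jt^{2k+j}\Pi_j$. Thus $\theta$ is regular.

\begin{lemma}\label{lem:complete}
If the system has a solution in $\FF[t]$, some Lagrangian is stable under $\theta$.
\end{lemma}

\begin{proof}
Let $u$ be a solution. Write $W=W_0\oplus W_1$, where $W_0$ is defined by the equations $z_i=u_iz_0$ and $z'_i=u_iz'_0$ for all $i$, and $W_1$ by $\alpha=\beta=\alpha'=\beta'=0$. A test of type (a), (b) or (c) maps $W_0$ into the line generated by $(1,u_i)$, $(1,u_j)$ or $(1,su_i)$ respectively. Let $L_0\subseteq\Lambda_0$ be the direct sum of these $h$ lines, and let
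\[L=\Lambda\cap g\bigl((L_0\oplus W)[1/s]\bigr).\]
The module $L_0\oplus W$ is a sum of lines, one in each coordinate plane. Thus $L$ has rank $N$, satisfies $\langle L,L\rangle=0$, and is stable under each $\Theta_j$. It contains $e$ and $e'$, so it is also stable under $\theta_1,\dots,\theta_k$. It remains to prove that $L$ is a direct summand. This is a local question, and it is clear where $s$ is invertible.

By the tests of type (a), $\pi$ induces a split injection $W_1\to\Lambda_0/L_0\cong L_0^*$. Moreover $\pi W_0\subseteq L_0$. By duality, $\pi^*$ maps $L_0$ onto the annihilator $W_0^\perp\subseteq W^*$. So we can write $L_0=L_1\oplus L_2$, where $\pi^*$ kills $L_1$ and maps $L_2$ isomorphically onto $W_0^\perp$. Now $L$ contains the vectors
\begin{align*}
g(\lambda,0,0)&=(\lambda,0,0)&&(\lambda\in L_1),\\
s^2g(\lambda,0,0)&=(s^2\lambda,0,(1+s)\pi^*\lambda)&&(\lambda\in L_2),\\
g(\gamma\pi w,w,0)&=(0,w,0)&&(w\in W_0),\\
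s^2g(0,w,0)&=((1+s)\pi w,s^2w,0)&&(w\in W_1).
\end{align*}
\emph{Modulo} $s$, they span $(L_1\oplus\pi W_1)\oplus W_0\oplus W_0^\perp$, which is a direct summand of rank $N$. At a prime containing $s$, the module $L$ therefore contains a direct summand of rank $N$ of $\Lambda$. Since $L$ has rank $N$, it is equal to this summand.
\end{proof}

For the converse, we first separate the terms of~\eqref{eq:theta}.

\begin{lemma}\label{lem:separate}
Let $L$ be a Lagrangian stable under $\theta$. Then:
\begin{itemize}
\item[$(i)$] $\det(p_jv,p_jv')\equiv0\pmod{s^4}$ for all $v,v'\in L$ and $j\le h$;
\item[$(ii)$] the forms $z_0$ and $z'_0$ are linearly independent on the $\FF(t)$-vector space $\widetilde L=(L/sL)\otimes_{\FF[t]}\FF(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $v,v'\in L$ we have $\langle v,\theta v'\rangle=0$, so $s^k$ divides $\langle v,\theta_0v'\rangle$ by~\eqref{eq:theta}. This means that $\theta_0L\subseteq L+s^{4N}\Lambda$. The same inclusion follows for every polynomial in $\theta_0$ with coefficients in $B$, in particular for
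\[\prod_{i\ne j}(\theta_0+s^4t^i)=s^{4N-8}\prod_{i\ne j}(t^j+t^i)\cdot\Theta_j,\]
where $i$ ranges over $\{1,\dots,N\}$. Hence $s^8$ divides $\langle v,\Theta_jv'\rangle$, and $(i)$ follows from~\eqref{eq:pj}.

Let $\m=sB+tB$. The equation $\langle v,\theta v'\rangle=0$ is a homogeneous relation of degree $k$ between $t^2$ and $s^k$. These form a regular sequence, so all the coefficients of the relation lie in $t^2B+s^kB\subseteq\m^2$. As $1+s$ is invertible \emph{modulo} $\m^2$, we get
\[\langle e,v\rangle\langle f,v'\rangle+\langle e,v'\rangle\langle f,v\rangle\in\m^2\qquad\text{for all }f\in\Lambda.\]
Take for $v$ and $v'$ two distinct elements of a basis of $L$, and choose $f$ with $\langle f,v\rangle=0$ and $\langle f,v'\rangle=1$. This shows that $\langle e,v\rangle=t\langle f_\alpha,v\rangle+s\langle f_\beta,v\rangle$ lies in $\m^2$. Therefore $\langle f_\beta,L\rangle\subseteq\m$, that is $f_\beta\in L+\m\Lambda$. In the same way, $f_{\beta'}\in L+\m\Lambda$. So $\beta$ and $\beta'$ are independent on $L/\m L$, hence on $\widetilde L$. This proves $(ii)$, since $z_0=t\beta$ and $z'_0=t\beta'$ on $\widetilde L$.
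\end{proof}

\begin{lemma}\label{lem:sound}
If some Lagrangian $L$ is stable under $\theta$, the system has a solution in $\FF[t]$.
\end{lemma}

\begin{proof}
Reducing Lemma~\ref{lem:separate}$(i)$ \emph{modulo} $s$, we see that the two components of each test are linearly dependent on $\widetilde L$. By Lemma~\ref{lem:separate}$(ii)$, the first two tests of type (a) give $u_i,u_i'\in\FF(t)$ such that $z_i=u_iz_0$ and $z'_i=u'_iz'_0$ on $\widetilde L$. The third one gives $u_i'=u_i$. A test of type (b) then says that $z_0+u_iz'_0$ and $u_jz_0+\varphi(u)z'_0$ are dependent, that is $u_iu_j=\varphi(u)$. Thus $u$ is a solution in $\FF(t)$.

Suppose that some $u_i$ has a pole at a point $t_0$ of the algebraic closure of $\FF$. Let $L'$ be the $\FF[t]$-span of a basis of $L$, and let $L''$ be the kernel of the projection $L'\to W/s^4W$. The target is free of rank $4d$ over $\FF[t]$. Hence $L''$ is a direct summand of $L'$ of rank at least $N-4d$.

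Fix $v_1\in L$ such that $s$ does not divide $z_0(v_1)$. Let $v=(\lambda,w,\omega)\in L''$, let $\pi_j$ be a copy of the test $(z_0,sz_i)$, and write $\lambda_j=(\mu,\nu)$. We have
\[p_jv\equiv s^2(\mu,\nu)\pmod{s^4},\qquad p_jv_1\equiv(1+s)\bigl(z_0(v_1),sz_i(v_1)\bigr)\pmod{s^2}.\]
By Lemma~\ref{lem:separate}$(i)$, $z_0(v_1)\nu\equiv sz_i(v_1)\mu\pmod{s^2}$. Therefore $\nu=s\nu'$ for some $\nu'\in B$, and $\nu'(0,t)=u_i(t)\mu(0,t)$. Since $u_i$ has a pole at $t_0$, both $\mu$ and $\nu$ vanish at the point $(s,t)=(0,t_0)$.

The values of the elements of $L''$ at this point span an isotropic subspace of dimension at least $N-4d$. We have just shown that it projects to zero in $4d+2$ of the coordinate planes. It thus lies in a symplectic space of dimension $2(N-4d-2)$, which is impossible. Hence every $u_i$ is a polynomial.
\end{proof}

\subsection{From Lagrangians to polynomials}\label{sec:step2}

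We now take $m=4$ and name the variables $(x_1,\dots,x_4)=(a,b,s,t)$, so that $R=B[a,b]$ and $n=5$. Let $\theta$ be a regular endomorphism of $B^{2N}$. Let $C$ be the $N\times N$ matrix with entries $C_{i,i+1}=1$ and zeros elsewhere, and let
\[\Phi=aJ+J\theta,\qquad\Psi=\begin{pmatrix}0&C\\C^T&0\end{pmatrix}.\]
Let $V$ be the constant $2N\times5$ matrix such that, for $y,y'\in R^N$,
\[V^T(y,y')=\Bigl(0,\ y_N,\ \sum_iy_i,\ y'_1,\ \sum_iy'_i\Bigr).\]
We define
\[M=\Phi+b(\Psi+VXV^T)\qquad\text{and}\qquad P_\theta=\det M.\]
The matrix $M$ is symmetric, but the factor $b$ prevents it from being admissible.

\begin{proposition}\label{prop:step2}
The polynomial $P_\theta$ is pure and squarefree. It is representable if, and only if, some Lagrangian is stable under $\theta$.
\end{proposition}

The only purpose of $\Psi$ and $V$ is to ensure the following property.

\begin{lemma}\label{lem:rank}
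The matrix $\binom M{V^T}$ is a split injection at every prime of height at most $2$.
\end{lemma}

\begin{proof}
We work over the algebraic closure of $\FF$. Let $\Sigma\subseteq\mathbb P^2\times\mathbb A^2$ be the closed set of points $((a:b:c),(s,t))$ at which $aJ+b\Psi+cJ\theta$ and $V^T$ have a common nonzero kernel vector $(y,y')$. Its part with $c=1$ is the locus in $\mathbb A^4$ where $\binom M{V^T}$ is not injective. It suffices to prove that $\dim\Sigma\le1$.

Choose $t_0$ such that the diagonal entries of $D_0=D(t_0)$ are distinct. We claim that $\Sigma$ has no point with $c=0$, and no point with $(s,t)=(1,t_0)$. At such a point, we would have
\[(a+cD_0+bC^T)y=0,\qquad(a+cD_0+bC)y'=0.\]
If $b\ne0$, these bidiagonal systems and $y_N=y'_1=0$ force $y=y'=0$. If $b=0$, the diagonal matrix $a+cD_0$ has at most one zero diagonal entry. Then $\sum_iy_i=\sum_iy'_i=0$ forces $y=y'=0$ again. This proves the claim.

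The fibers of $\Sigma\to\mathbb A^2$ are closed subsets of $\mathbb P^2$ that miss a line, so they are finite. The image is closed and misses $(1,t_0)$. Hence $\dim\Sigma\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step2}]
Let $\chi\in B[a]$ be the Pfaffian of $\Phi$, so that $\det(a+\theta)=\chi^2$. It is monic of degree $N$ in $a$. It is squarefree, since its roots are distinct at $s=1$. As $P_\theta\equiv\chi^2\pmod b$, we have $P_\theta\neq0$. Consider the module
\[T=\coker\begin{pmatrix}\Phi&bI\end{pmatrix}.\]
It is isomorphic to $\Lambda$, with $a$ acting as $\theta$ and $b$ as $0$. Its minimal primes are the ideals $\langle b,f\rangle$, where $f$ is an irreducible factor of $\chi$. They have height $2$, and $T$ has length $2$ at each of them since $\det\Phi=\chi^2$.

We next compute $Q$ and $\Qb$. The matrix $bM=b\Phi+b^2\Psi+(bV)X(bV)^T$ is admissible, of even size and of determinant $b^{2N}P_\theta$. By Lemma~\ref{lem:G}, $P_\theta$ is pure and $G=bV^TM^{-1}V$. The cokernel of $\binom M{V^T}$ has projective dimension at most $1$, and is free at primes of height at most $2$ by Lemma~\ref{lem:rank}. So it is reflexive by (M3). Hence $(M,V)$ presents the reflexive lattice $E_0=E(M,V)$, and
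\[E_0/R^n\cong\coker M,\qquad E_0/Q\cong\coker\begin{pmatrix}M&bV\end{pmatrix}.\]
The reduction of $E_0/Q$ \emph{modulo} $b$ is $T$. At a prime of height at most $2$, the matrix $\begin{pmatrix}M&V\end{pmatrix}$ is onto, so $b$ kills $E_0/Q$ and $E_0/Q\cong T$ there. In particular, $E_0$ and $Q$ agree at all primes of height $1$, and $E_0=\Qb$. By Lemma~\ref{lem:Q}, $\coker M$ then has length at most $1$ at these primes. Thus $P_\theta$ is squarefree.

If a Lagrangian $L$ is stable under $\theta$, the form $\Phi$ vanishes on $L\otimes_BR$. Then $P_\theta$ is representable by Lemma~\ref{lem:scale}.

Conversely, suppose that $P_\theta$ is representable. Let $E$ be the lattice given by Theorem~\ref{thm:char}, and let $Y=\Qb/E$. Since $E$ and $\Qb$ have projective dimension at most $1$, we have $\pd Y\le2$. The submodule $bY$ vanishes at all primes of height at most $2$, so $bY=0$ by (M1). Hence $Y$ is a quotient of $T\cong\Lambda$. It has depth at least $4-2=2$ at every maximal ideal of $R$. It is a module over $R/\langle b,\chi^2\rangle$, which is finite over $B$, so it also has depth at least $2$ at every maximal ideal of $B$. Therefore $Y$ is projective over $B$, and the kernel $L$ of $\Lambda\to Y$ is a direct summand of $\Lambda$ stable under $\theta$.

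Since $E$ is balanced, $Y$ has length $1$ at each prime $\langle b,f\rangle$, and so does $L$. It follows that $L\otimes_B\FF(s,t)$ is isomorphic to $\FF(s,t)[a]/\langle\chi\rangle$. This space has dimension $N$ and is spanned by the iterates $\theta^iv$ of a single vector $v$. As $\theta$ is self-adjoint, each $\langle\theta^iv,\theta^jv\rangle$ has the form $\langle v',v'\rangle$ or $\langle v',\theta v'\rangle$, and both vanish. So $L$ is a Lagrangian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
A polynomial with coefficients in $\FF_2$ is representable over $\FF$ if, and only if, it is representable over the perfect closure of $\FF$. Indeed, one can apply a large power of the Frobenius endomorphism to the constants of an SDR. We can thus assume that $\FF$ is perfect. We can also assume that $m=4$, since unused variables can be set to zero in an SDR.

Given a system with coefficients in $\FF_2[t]$, compute $\theta$ and then $P_\theta\in\FF_2[a,b,s,t]$. By Propositions~\ref{prop:step1} and~\ref{prop:step2}, $P_\theta$ is pure and squarefree, and it is representable if, and only if, the system has a solution in $\FF[t]$. Denef's theorem concludes the proof.
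\end{proof}

\begin{corollary}\label{cor:size}
Let $\FF$ be a finite field of characteristic $2$. The size of the smallest SDR of a representable polynomial in four variables is not bounded by any computable function of its degree.
\end{corollary}

\begin{proof}
Such a bound would leave finitely many matrices to examine, and representability would be decidable.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Over a finite field of characteristic $2$, representability can be tested in polynomial time in at most three variables, and is undecidable in four or more. In particular, the conjecture of~\cite{GMT13} cannot be repaired by any criterion that an algorithm can check. Useful classes remain decidable in any number of variables: the multilinear polynomials by~\cite{GMT13}, and the equations of normal hypersurfaces by Corollary~\ref{cor:normal}, since $\pd\Qb$ can be computed with Gr\"obner bases.

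Some questions are left open. For $m\ge4$, Theorem~\ref{thm:char} does not cover polynomials with a repeated factor. Proposition~\ref{prop:four} and~\eqref{eq:example} show that such a factor can make a polynomial representable. It would be interesting to describe, for a pure squarefree $P$, the set of all $f$ such that $f^2P$ is representable. Our characterizations also assume that $\FF$ is perfect. Finally, the proof of Theorem~\ref{thm:three} gives no useful bound on the size of an SDR, and we do not know whether a size polynomial in the degree always suffices in three variables.

\begin{thebibliography}{10}

\bibitem{Abe83}
{\sc Abe, E.}
\newblock Whitehead groups of Chevalley groups over polynomial rings.
\newblock {\em Comm. Algebra 11\/} (1983), 1271--1307.

\bibitem{AV21}
{\sc Al~Ahmadieh, A., and Vinzant, C.}
\newblock Characterizing principal minors of symmetric matrices via determinantal multiaffine polynomials.
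\newblock arXiv:2105.13444, 2021.

\bibitem{Bea00}
{\sc Beauville, A.}
\newblock Determinantal hypersurfaces.
\newblock {\em Michigan Math. J. 48\/} (2000), 39--64.

\bibitem{BH98}
{\sc Bruns, W., and Herzog, J.}
\newblock {\em Cohen--Macaulay Rings}, revised ed.
\newblock Cambridge University Press, 1998.

\bibitem{Den79}
{\sc Denef, J.}
\newblock The Diophantine problem for polynomial rings of positive characteristic.
\newblock In {\em Logic Colloquium '78}. North-Holland, 1979, pp.~131--145.

\bibitem{EPW01}
{\sc Eisenbud, D., Popescu, S., and Walter, C.}
\newblock Lagrangian subbundles and codimension 3 subcanonical subschemes.
\newblock {\em Duke Math. J. 107\/} (2001), 427--467.

\bibitem{EOW25}
{\sc Elsinger, J., Orzel, I., and Welters, A.}
\newblock Bessmertny\u{\i} realizations of symmetric multivariate rational matrix functions over any field.
\newblock arXiv:2509.00553, 2025.

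\bibitem{GM19}
{\sc van Geemen, B., and Marrani, A.}
\newblock Lagrangian Grassmannians and spinor varieties in characteristic two.
\newblock {\em SIGMA 15\/} (2019), 064. arXiv:1903.01228.

\bibitem{GKKP11}
{\sc Grenet, B., Kaltofen, E.~L., Koiran, P., and Portier, N.}
\newblock Symmetric determinantal representation of formulas and weakly skew circuits.
\newblock {\em Contemp. Math. 556\/} (2011), 61--96. arXiv:1007.3804.

\bibitem{GMT13}
{\sc Grenet, B., Monteil, T., and Thomass\'e, S.}
\newblock Symmetric determinantal representations in characteristic 2.
\newblock {\em Linear Algebra Appl. 439\/} (2013), 1364--1381. arXiv:1210.5879, whose numbering we follow.

\bibitem{Knu91}
{\sc Knus, M.-A.}
\newblock {\em Quadratic and Hermitian Forms over Rings}.
\newblock Springer, 1991.

\bibitem{KPV15}
{\sc Kummer, M., Plaumann, D., and Vinzant, C.}
\newblock Hyperbolic polynomials, interlacers, and sums of squares.
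\newblock {\em Math. Program. 153\/} (2015), 223--245.

\bibitem{Lam06}
{\sc Lam, T.~Y.}
\newblock {\em Serre's Problem on Projective Modules}.
\newblock Springer, 2006.

\bibitem{Rei13}
{\sc Reineke, M.}
\newblock Every projective variety is a quiver Grassmannian.
\newblock {\em Algebr. Represent. Theory 16\/} (2013), 1313--1314.

\bibitem{SW26}
{\sc Sinha~Babu, S., and Welters, A.}
\newblock Symmetric Bessmertny\u{\i} realizations and field extension problems in characteristic 2 -- a differential algebra approach.
\newblock arXiv:2605.04910, 2026.

\bibitem{Sta14}
{\sc Stavrova, A.}
\newblock Homotopy invariance of non-stable $K_1$-functors.
\newblock {\em J. K-Theory 13\/} (2014), 199--248.

\bibitem{Sta20}
{\sc Stavrova, A.}
\newblock Chevalley groups of polynomial rings over Dedekind domains.
\newblock {\em J. Group Theory 23\/} (2020), 121--132. arXiv:1812.04326.

\end{thebibliography}
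\end{document}
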